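\documentclass[parskip=half,fontsize=10pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CW}{\mathcal{C}_W}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{A short classification of the extremal rays of the three-flavor positivity cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The forward positivity bounds of an effective field theory with $n$ flavors correspond to the extremal rays of a cone $\CW$ of positive semi-definite four-tensors on $\R^n$. Bonnefoy, Cort\'es, Gendy, Grojean, Ritter von Merkl and Pilatus classified these rays for $n=3$. We give a short, self-contained proof of their theorem by elementary linear algebra. A dimension count restricts the ranks of the two blocks of an extremal tensor. Every inelastic ray then turns out to be described by two non-commuting symmetric $3\times3$ matrices. Their commutator yields both the inequality on the parameters of the ray and its extremality.
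\end{abstract}

\tableofcontents

\section{Introduction}

An effective field theory can descend from a unitary, local and causal theory only if its Wilson coefficients obey certain inequalities, called \emph{positivity bounds}~\cite{Adams}. For forward two-to-two scattering of several flavors, finding these bounds is a problem in convex geometry~\cite{ZZ,Li}. Let $V$ be a real vector space with one dimension per flavor. For a four-linear form $S$ on $V$, put $(\tau S)(x,y,u,v)=S(x,v,u,y)$, and define
\[
W:=\{S\in\Sym^2(\Sym^2V^*)\oplus\Sym^2(\Lambda^2V^*):\tau S=S\},\qquad
\CW:=\{S\in W:S\ge0\}.
\]
Here $S\geq 0$ refers to $S$ as a symmetric bilinear form on $V\otimes V$. Each extremal ray of $\CW$ gives one bound, and these bounds imply all the others.

It was shown in Ref.~\cite{Li} that for two flavors every extremal ray comes from elastic scattering, and that this fails for three flavors. The three-flavor problem was solved in Ref.~\cite[Theorem 4.1]{BCG} by the following result. The notation is explained in Section~\ref{sec:notation}.

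\begin{thm*}
For $\dim V=3$, the extremal elements of $\CW$ are exactly the following tensors.
\begin{enumerate}
\item $\alpha^4$, where $0\neq\alpha\in V^*$.
\item $(\alpha_1\vee\alpha_2)^{\otimes2}+(\alpha_1\wedge\alpha_2)^{\otimes2}$, where $\alpha_1,\alpha_2\in V^*$ are linearly independent.
\item $S_{\mathrm{tot}}+2q\left[(\alpha_2\otimes\alpha_3)^{\otimes2}+(\alpha_3\otimes\alpha_2)^{\otimes2}\right]$, where $\alpha_1,\alpha_2,\alpha_3$ is a basis of $V^*$, the real numbers $d,g,h$ satisfy $q:=g^2+d^2-1-dh>0$, and
\begin{align*}
S_{\mathrm{tot}}={}&\alpha_1^4+6\,\alpha_1^2\alpha_2^2+6\,\alpha_1^2\alpha_3^2+12d\,\alpha_1\alpha_2^2\alpha_3+12g\,\alpha_1\alpha_2\alpha_3^2+4h\,\alpha_1\alpha_3^3+(1+d^2)\,\alpha_2^4\\
&+4dg\,\alpha_2^3\alpha_3+6(1+dh)\,\alpha_2^2\alpha_3^2+4g(d+h)\,\alpha_2\alpha_3^3+(1+g^2+h^2)\,\alpha_3^4.
\end{align*}
\end{enumerate}
\end{thm*}

The proof in Ref.~\cite{BCG} is the only one we know of. It examines the possible kernels of a tensor in more than twenty intermediate statements, typically by constructing a positive tensor with a larger kernel. The extremality of the third type is deduced from that analysis together with three systems of quadratic equations.

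The purpose of this paper is to give a much shorter proof. We compare an extremal tensor with all elements of $W$ that vanish on its kernel, positive or not. These form a vector space whose dimension is easy to estimate, and the estimate disposes of most cases at once. After one further short argument, the tensor is encoded by the identity matrix and two symmetric matrices $X_2,X_3$. The number $q$ is the only independent entry of $[X_2,X_3]$. The tensors of the third type are extremal because only scalar matrices commute with both $X_2$ and $X_3$.

Several ingredients come from earlier work. From Ref.~\cite{BCG} we take the parametrization of $W$ in Lemma~\ref{lem:lift}, the rank-one case in Proposition~\ref{prop:one}, the sorting by the rank of the skew block, and the choice of basis that defines $d,g,h$. The extremality criterion is that of Ramana and Goldman~\cite{RG}, which is also used in Refs.~\cite{Li,BCG}. Turning it into a rank bound is a standard method in semidefinite programming~\cite{Barvinok,Pataki}. The same kind of bound is known for quantum states with positive partial transpose~\cite{LMO} and for the cone dual to sums of squares of bilinear forms~\cite{BDZ}. Normalizing one block to the identity and diagonalizing the others when they commute is an idea from the study of low-rank states in Ref.~\cite{HLVC}. We prove everything that we use.

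There are also related results for tensors that need not be invariant under exchanging the two factors of $V\otimes V$. For $\dim V=3$, the extremal rays of the resulting larger cone have rank one or four (see Ref.~\cite[Proposition 3.5]{BSV} and Ref.~\cite{BDZ}). The entangled two-qutrit states of rank four with positive partial transpose are described in Ref.~\cite{CD}. An extremal ray of $\CW$ need not be extremal in the larger cone, as the second type shows, and we do not use these results.

Section~\ref{sec:prelim} contains the notation and the extremality criterion. Section~\ref{sec:cone} establishes the rank bound and treats the first two types, in any dimension. Section~\ref{sec:three} completes the proof for three flavors.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}\label{sec:notation}

Our conventions agree with those of Ref.~\cite{BCG}. For vectors or covectors,
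\[
a\vee b=\tfrac12(a\otimes b+b\otimes a),\qquad a\wedge b=\tfrac12(a\otimes b-b\otimes a).
\]
A product of covectors written without a symbol is the symmetric tensor whose value on the diagonal is the corresponding monomial. For example, $(\alpha^2\beta^2)(x,x,x,x)=\alpha(x)^2\beta(x)^2$. We read a four-linear form as a bilinear form on $V\otimes V$ by $S(x\otimes y,u\otimes v)=S(x,y,u,v)$.

The kernel, image and rank of a bilinear form $b$ on a space $H$ are those of the map $H\to H^*$, $x\mapsto b(x):=b(x,\cdot)$. If $b$ is symmetric, then the symmetric forms whose kernel contains $\ker b$ make up the space $\Sym^2(\im b)$. If $b\ge0$, then $b(x,x)=0$ implies $x\in\ker b$.

\subsection{Extremal elements of spectrahedra}

A non-zero element $S$ of a convex cone is \emph{extremal} if it can be written as a sum of two elements of the cone only with both summands in $\R_{\geq0}S$.

\begin{lem}[cf.\ Ref.~\cite{RG}]\label{lem:RG}
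A non-zero $S\in\CW$ is extremal if and only if every $T\in W$ with $\ker T\supset\ker S$ is a multiple of $S$.
\end{lem}

\begin{proof}
If $\ker T\supset\ker S$, both forms descend to $(V\otimes V)/\ker S$, where $S$ is positive definite. Hence $S\pm\varepsilon T\in\CW$ for small $\varepsilon>0$. These two tensors add up to $2S$, so extremality of $S$ forces $T\in\R S$. Conversely, if $S=S_1+S_2$ with $S_i\in\CW$, then $\ker S_i\supset\ker S$. The stated condition then gives $S_i\in\R_{\ge0}S$.
\end{proof}

\section{The positivity cone}\label{sec:cone}

In this section $V$ has any finite dimension.

\subsection{The two blocks of a tensor}

Every $S\in W$ is the sum of its restrictions $R(S)$ to $\Sym^2V$ and $R'(S)$ to $\Lambda^2V$. It lies in $\CW$ precisely when both blocks are positive semi-definite. The first block determines the second, as follows. For $P\in\Sym^2(\Sym^2V^*)$, set
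\begin{equation}\label{eq:rho}
\rho(P)(x,y,u,v):=P(x,v,u,y)-P(x,u,y,v),\qquad \widehat P:=P+\rho(P).
\end{equation}

\begin{lem}[cf.\ Proposition 3.1 in Ref.~\cite{BCG}]\label{lem:lift}
The map $P\mapsto\widehat P$ is an isomorphism from $\Sym^2(\Sym^2V^*)$ onto $W$, with $R(\widehat P)=P$ and $R'(\widehat P)=\rho(P)$.
\end{lem}

\begin{proof}
By the symmetries of $P$, the form $\rho(P)$ is skew in $(x,y)$, skew in $(u,v)$, and invariant under exchanging these pairs. So $\rho(P)\in\Sym^2(\Lambda^2V^*)$. In
\[
\widehat P(x,y,u,v)=P(x,y,u,v)+P(x,v,u,y)-P(x,u,y,v),
\]
exchanging $y$ and $v$ swaps the first two terms and fixes the third. Thus $\widehat P\in W$, with the stated blocks.

It remains to see that $R$ is injective on $W$. If $R(S)=0$, then $S$ is odd under the transposition $(12)$ of its arguments and even under $(24)$. Since $(12)(24)(12)=(24)(12)(24)$, we get $S=-S$.
\end{proof}

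\subsection{A rank bound for extremal elements}

From now on, we attach to a non-zero $S\in\CW$ the data
\[
Q:=R(S),\quad A:=R'(S)=\rho(Q),\quad E:=\im Q\subset\Sym^2V^*,\quad r:=\rk Q,\quad s:=\rk A,
\]
and the linear map
\[
L\colon\Sym^2E\longrightarrow\Hom(\ker A,\Lambda^2V^*),\qquad P\longmapsto\rho(P)|_{\ker A}.
\]
Note that $Q\neq0$ by Lemma~\ref{lem:lift}, and that $L(Q)=0$.

\begin{prop}\label{prop:count}
A non-zero $S\in\CW$ is extremal if and only if $\ker L=\R Q$. In that case, with $m=\dim\Lambda^2V$,
\begin{equation}\label{eq:count}
\binom{r+1}{2}-1=\rk L\le\binom{m+1}{2}-\binom{s+1}{2}.
\end{equation}
\end{prop}

\begin{proof}
We have $\ker S=\ker Q\oplus\ker A$. So $\ker\widehat P\supset\ker S$ if and only if $P\in\Sym^2E$ and $L(P)=0$. The first assertion now follows from Lemmas~\ref{lem:RG} and~\ref{lem:lift}, and it gives the equality in~\eqref{eq:count}. For the inequality, note that $L$ factors through the map that restricts an element of $\Sym^2(\Lambda^2V^*)$ to $\ker A$. This map has a domain of dimension $\binom{m+1}2$ and the kernel $\Sym^2(\im A)$, of dimension $\binom{s+1}2$.
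\end{proof}

\begin{prop}[cf.\ Proposition 3.6 in Ref.~\cite{BCG}]\label{prop:one}
The elements of $\CW$ with $r=1$ are exactly the tensors of types 1 and 2, and all of them are extremal.
\end{prop}

\begin{proof}
For non-zero $\alpha,\beta\in V^*$, the tensor
\begin{equation}\label{eq:elastic}
(\alpha\vee\beta)^{\otimes2}+(\alpha\wedge\beta)^{\otimes2}=\tfrac12\left[(\alpha\otimes\beta)^{\otimes2}+(\beta\otimes\alpha)^{\otimes2}\right]
\end{equation}
is positive semi-definite and $\tau$-invariant, and it has $r=1$. It is of type 1 if $\alpha,\beta$ are proportional and of type 2 otherwise. It is extremal by Proposition~\ref{prop:count}, because $\Sym^2E=\R Q$.

Conversely, let $S\in\CW$ have $Q=\gamma^{\otimes2}$ with $0\ne\gamma\in\Sym^2V^*$. Then
\[
0\le A(x,y,x,y)=\gamma(x,y)^2-\gamma(x,x)\gamma(y,y)\qquad\text{for all }x,y\in V,
\]
so there is no plane on which $\gamma$ is definite. A diagonalization of $\gamma$ therefore has at most one positive and at most one negative square, which means that $\gamma=\alpha\vee\beta$ for some $\alpha,\beta$. By Lemma~\ref{lem:lift}, $S$ is the tensor~\eqref{eq:elastic}.
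\end{proof}

\begin{rem}
For $\dim V=2$ we have $m=1$, and~\eqref{eq:count} forces $r=1$. This is the two-flavor result of Ref.~\cite{Li}.
\end{rem}

\section{The extremal elements for $\dim V=3$}\label{sec:three}

Throughout this section $\dim V=3$. We prove the theorem of the introduction.

\begin{thm}\label{thm:main}
The tensors of types 1, 2 and 3 are extremal elements of $\CW$, and there are no others.
\end{thm}

By Proposition~\ref{prop:one}, only extremal elements with $r\ge2$ remain to be found. The left side of~\eqref{eq:count} equals $2,5,9,\dots$ for $r=2,3,4,\dots$. Since $m=3$, the right side equals $6,5,3,0$ for $s=0,1,2,3$. An extremal element with $r\geq2$ thus satisfies
\begin{equation}\label{eq:two}
\rk L\ge2,
\end{equation}
and it falls under one of two cases:
\begin{center}
\begin{tabular}{ll}
\hline
ranks & outcome\\
\hline
$s=2$, $r=2$ & impossible (Section~\ref{sec:s2})\\
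$s\le1$, $r\le3$ & type 3 (Sections~\ref{sec:s1} and~\ref{sec:explicit})\\
\hline
\end{tabular}
\end{center}

\subsection{Case $\rk R'(S)=2$}\label{sec:s2}

\begin{prop}\label{prop:s2}
No extremal element of $\CW$ has $r=s=2$.
\end{prop}

\begin{proof}
Suppose that $S$ is one, and write $Q=\eta_1^{\otimes2}+\eta_2^{\otimes2}$ with a basis $\eta_1,\eta_2$ of $E$. In dimension three every bivector is decomposable, so $\ker A=\R\,a\wedge b$ for some $a,b\in V$. Identify $L(P)$ with its value on $a\wedge b$. Then~\eqref{eq:rho} gives
\[
L(\eta^{\otimes2})=2\,\eta(b)\wedge\eta(a)\qquad\text{for all }\eta\in E.
\]
Since $\ker L=\R Q$, we have $L(\eta_1^{\otimes2})=-L(\eta_2^{\otimes2})\neq0$. Hence $\eta_1(a),\eta_1(b)$ and $\eta_2(a),\eta_2(b)$ span the same plane $\Pi\subset V^*$. It follows that $L(\eta^{\otimes2})$ lies on the line $\Lambda^2\Pi$ for every $\eta\in E$. The tensors $\eta^{\otimes2}$ span $\Sym^2E$, so $\rk L\le1$, contradicting~\eqref{eq:two}.
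\end{proof}

\subsection{Case $\rk R'(S)\le1$}\label{sec:s1}

Given a basis $e_1,e_2,e_3$ of $V$ and $d,g,h\in\R$, let $\gamma_1,\gamma_2,\gamma_3\in\Sym^2V^*$ be the forms with matrices
\begin{equation}\label{eq:X}
X_1=\begin{pmatrix}1&0&0\\0&1&0\\0&0&1\end{pmatrix},\qquad
X_2=\begin{pmatrix}0&1&0\\1&0&d\\0&d&g\end{pmatrix},\qquad
X_3=\begin{pmatrix}0&0&1\\0&d&g\\1&g&h\end{pmatrix}.
\end{equation}
They are linearly independent, because $\gamma_i(e_1,e_j)=\delta_{ij}$.

\begin{prop}\label{prop:s1}
Let $S\in\CW$ be extremal with $r\geq2$ and $s\le1$. Then $Q=\gamma_1^{\otimes2}+\gamma_2^{\otimes2}+\gamma_3^{\otimes2}$ for some basis of $V$ and some $d,g,h$ such that $[X_2,X_3]\neq0$.
\end{prop}

\begin{proof}
Write $A=\omega^{\otimes2}$ with $\omega\in\Lambda^2V^*$, possibly zero. As $\dim V$ is odd, there is a vector $z\ne0$ in $\ker\omega$. The trilinear form
\[
C(y,u,v):=S(z,y,u,v)=Q(z,y,u,v)
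\]
is symmetric in $(u,v)$ because $Q$ is, and in $(y,v)$ because $\tau S=S$. So $C$ is totally symmetric. Moreover, $C(y,\cdot,\cdot)=Q(z\vee y)$ belongs to $E$ for every $y$. Consider the positive semi-definite form
\[
\langle x,y\rangle:=C(z,x,y)=Q(z\vee x,z\vee y),
\]
and let $N$ be its kernel. For $x\in N$ we have $z\vee x\in\ker Q$, so $C$ descends to the Euclidean space $V/N$.

\emph{Step 1: $N\neq V$.} Otherwise every form in $E$ has $z$ in its kernel. Then, for every $P\in\Sym^2E$, the tensor $\rho(P)$ descends to a bilinear form on the line $\Lambda^2(V/\R z)$. This gives $\rk L\le1$, contradicting~\eqref{eq:two}.

\emph{Step 2: $N=0$.} For $u\in V/N$, define a self-adjoint operator $X_u$ on $V/N$ by $\langle X_ux,y\rangle=C(u,x,y)$. Then $X_z=\id$ and $X_uz=u$. So the $X_u$ form a space of dimension $\dim(V/N)\geq1$ that contains the identity.

Suppose that these operators commute. In a common eigenbasis they fill the space of diagonal matrices, by dimension, so one of them has rank one. Hence $E$ contains $\alpha^2$ for some $\alpha\neq0$. Since $\rho(\alpha^4)=0$, we get $\alpha^4\in\ker L=\R Q$, contradicting $r\ge2$. So the $X_u$ do not all commute. A space of operators of dimension at most two that contains the identity is commutative. Therefore $N=0$.

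\emph{Step 3: the basis.} Rescale $z$ so that $\langle z,z\rangle=S(z,z,z,z)=1$, and put $e_1=z$. The function $u\mapsto C(u,u,u)$ is odd on the unit circle of $e_1^\perp$, so it has a zero $e_2$ there. Complete $e_1,e_2$ to an orthonormal basis by a vector $e_3$. In this basis $C_{1jk}=\delta_{jk}$ and $C_{222}=0$. With
\[
d:=C_{223},\qquad g:=C_{233},\qquad h:=C_{333},
\]
the forms $C(e_i,\cdot,\cdot)\in E$ are the $\gamma_i$, and $X_{e_i}$ has the matrix $X_i$. Step 2 shows that $[X_2,X_3]\ne0$.

Finally, $r\le3$ by~\eqref{eq:count}, so the $\gamma_i$ form a basis of $E$ and $Q=\sum_{i,j}B_{ij}\,\gamma_i\otimes\gamma_j$ for some matrix $B$. Evaluating gives $B_{ij}=Q(e_1\vee e_i,e_1\vee e_j)=\delta_{ij}$.
\end{proof}

\subsection{The explicit form and its extremality}\label{sec:explicit}

\begin{prop}\label{prop:explicit}
Take any basis $e_1,e_2,e_3$ of $V$, with dual basis $\alpha_1,\alpha_2,\alpha_3$, and any $d,g,h\in\R$. Put $q=g^2+d^2-1-dh$, $Q=\gamma_1^{\otimes2}+\gamma_2^{\otimes2}+\gamma_3^{\otimes2}$ and $S=\widehat Q$. Then:
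\begin{enumerate}
\item[(a)] $[X_2,X_3]\ne0$ if and only if $q\ne0$, and $S\in\CW$ if and only if $q\geq0$.
\item[(b)] If $q>0$, then $S$ is extremal.
\item[(c)] $S=S_{\mathrm{tot}}+2q\left[(\alpha_2\otimes\alpha_3)^{\otimes2}+(\alpha_3\otimes\alpha_2)^{\otimes2}\right]$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\langle\cdot,\cdot\rangle$ be the scalar product that makes the basis orthonormal, and put $X_u=\sum_i\alpha_i(u)X_i$. By inspection of~\eqref{eq:X}, $(X_i)_{jk}$ is symmetric in all three indices. Hence $\gamma_i(x,y)=\langle e_i,X_xy\rangle$ and $X_xy=X_yx$. For a symmetric matrix $B$, the tensor $P_B:=\sum_{i,j}B_{ij}\,\gamma_i\otimes\gamma_j$ therefore satisfies $P_B(x,y,u,v)=\langle BX_xy,X_uv\rangle$, and~\eqref{eq:rho} becomes
\begin{equation}\label{eq:comm}
\rho(P_B)(x,y,u,v)=\big\langle(X_xBX_y-X_yBX_x)u,\,v\big\rangle.
\end{equation}

(a) Multiplying the matrices~\eqref{eq:X} gives
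\[
X_2X_3=\begin{pmatrix}0&d&g\\d&dg&1+dh\\g&d^2+g^2&g(d+h)\end{pmatrix},\qquad\text{so}\qquad
[X_2,X_3]=\begin{pmatrix}0&0&0\\0&0&-q\\0&q&0\end{pmatrix}.
\]
As $X_1=\id$, equation~\eqref{eq:comm} with $B=\id$ yields
\begin{equation}\label{eq:A}
A=\rho(Q)=4q\,(\alpha_2\wedge\alpha_3)^{\otimes2}.
\end{equation}
Since $Q\ge0$, both claims follow.

(b) The space $\Sym^2E$ consists of the tensors $P_B$. Suppose that $L(P_B)=0$. By~\eqref{eq:A}, $e_1\wedge y\in\ker A$ for all $y$. So~\eqref{eq:comm} with $x=e_1$ shows that $B$ commutes with every $X_y$. Then $B$ commutes with $[X_2,X_3]$ and preserves its kernel $\R e_1$, say $Be_1=\lambda e_1$. For every $y\in V$,
\[
By=BX_ye_1=X_yBe_1=\lambda y.
\]
Thus $P_B=\lambda Q$, and $S$ is extremal by Proposition~\ref{prop:count}.

(c) Let $U=2q\left[(\alpha_2\otimes\alpha_3)^{\otimes2}+(\alpha_3\otimes\alpha_2)^{\otimes2}\right]$. By~\eqref{eq:elastic} and~\eqref{eq:A}, we have $U\in W$ and $R'(S-U)=0$. So $S-U$ is invariant under the transpositions $(12)$, $(34)$ and $(24)$. It is therefore totally symmetric and determined by its values on the diagonal. At $x=\sum_i x_ie_i$ its value is
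\[
(x_1^2+x_2^2+x_3^2)^2+(2x_1x_2+2dx_2x_3+gx_3^2)^2+(2x_1x_3+dx_2^2+2gx_2x_3+hx_3^2)^2-4q\,x_2^2x_3^2.
\]
Expanding gives $S_{\mathrm{tot}}(x,x,x,x)$. In particular, the coefficient of $x_2^2x_3^2$ is $2+4d^2+4g^2+2dh-4q=6(1+dh)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Types 1 and 2 are extremal by Proposition~\ref{prop:one}, and type 3 is extremal by Proposition~\ref{prop:explicit}(b),(c).

Conversely, let $S\in\CW$ be extremal. If $r=1$, it is of type 1 or 2 by Proposition~\ref{prop:one}. If $r\ge2$, then $s\le1$ by~\eqref{eq:count} and Proposition~\ref{prop:s2}. By Proposition~\ref{prop:s1} and Lemma~\ref{lem:lift}, $S$ is one of the tensors of Proposition~\ref{prop:explicit}, with $[X_2,X_3]\neq0$. Part (a) of that proposition gives $q>0$, and part (c) shows that $S$ is of type 3.
\end{proof}

\end{document}
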